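# Dissipative acoustic scattering by convex obstacles: real eigenvalues in dimensions two and three, and a counterexample in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave equation outside a convex body with the boundary condition $\partial_\nu u=\gamma\,\partial_tu$. In dimensions two and three we prove, for every convex body and every bounded measurable $\gamma\ge0$, that all eigenvalues of the generator are real and semisimple. They exist exactly when $\gamma>1$ on a set of positive measure, and no nonzero solution vanishes in finite time. These results follow from an identity showing that the exterior Dirichlet-to-Neumann map has nonnegative real part at all frequencies. In contrast, in every sufficiently large dimension we construct an analytic strictly convex obstacle and a smooth $0<\gamma<1$ with a non-real eigenvalue. Thus Petkov's conjecture on the absence of eigenvalues is true in dimension three and false in high dimensions.

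## 1. Introduction

Let $K\subset\mathbb R^d$ be a convex body, that is, a compact convex set with nonempty interior. Put $\Omega=\mathbb R^d\setminus K$ and $\Gamma=\partial K$, and let $\nu$ be the unit normal pointing into $\Omega$. For $0\le\gamma\in L^\infty(\Gamma)$, the problem
$$u_{tt}=\Delta u\ \text{ in }\Omega,\qquad \partial_\nu u=\gamma u_t\ \text{ on }\Gamma$$
defines a contraction semigroup $V(t)=e^{tG}$ on the energy space with norm $(\|\nabla u\|^2+\|v\|^2)^{1/2}$. Here $G(u,v)=(v,\Delta u)$, defined when $v\in H^1(\Omega)$, $\Delta u\in L^2(\Omega)$ and $\partial_\nu u=\gamma v$ weakly.

The eigenvalues of $G$ lie in $\operatorname{Re}\lambda<0$. They are the $\lambda$ for which there is $0\neq u\in H^1(\Omega)$ with
$$\Delta u=\lambda^2u\ \text{ in }\Omega,\qquad \partial_\nu u=\lambda\gamma u\ \text{ on }\Gamma. \tag{1.1}$$
They give solutions whose total energy decays exponentially, and they obstruct completeness of the wave operators [LP, CPR].

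### Previous results

The following results concern smooth $\Gamma$ and $\gamma$.

* Majda [M2] and Petkov [P1] found eigenvalue-free regions when $\max\gamma<1$ or $\min\gamma>1$. For strictly convex $K$ and $\min\gamma>1$, the large eigenvalues lie within $O(|\lambda|^{-\infty})$ of the real axis [P1]. They obey a Weyl law with sharp remainder [P2].
* Majda [M1] excluded *disappearing solutions*, meaning $f\ne0$ with $V(T)f=0$, when $\max\gamma<1$. For $\min\gamma>1$ he did so under analyticity assumptions.
* Petkov [P3] proved that the ball in $\mathbb R^3$ has no eigenvalues for constant $\gamma\in(0,1)$. He conjectured the same for all strictly convex obstacles in odd dimensions $d\geq3$ and all $0<\gamma(x)<1$.
* The recent preprint [P4] states this conjecture as a theorem. We return to it below.

For $\operatorname{Re}s>0$ and $f\in H^{1/2}(\Gamma)$, let $u\in H^1(\Omega)$ solve $\Delta u=s^2u$ with $u|_\Gamma=f$. Set $\Lambda(s)f=-\partial_\nu u$ and
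$$F_f(s)=\langle\Lambda(s)f,f\rangle=\|\nabla u\|^2+s^2\|u\|^2 .$$
The inequality $\operatorname{Re}F_f\ge0$ is known for balls by separation of variables [N, GS]. For smooth strictly convex bodies in $\mathbb R^3$, Ikawa proved $\operatorname{Re}F_f(s)\ge(\operatorname{Re}s-C)\|f\|_{L^2}^2$ for large $\operatorname{Re}s$; see [P4, Theorem 3.1].

### New results

**Theorem 1.** *Let $d\in\{2,3\}$, let $K$ be any convex body, and let $\operatorname{Re}s>0$.*

*(a) We have $\operatorname{Re}F_f(s)\ge\operatorname{Re}s\,\|f\|^2_{L^2(\Gamma)}$. If $d=3$ and $\Gamma$ is smooth with principal curvatures $\kappa_1,\kappa_2$, then, with $0/0=0$,*
$$\operatorname{Re}F_f(s)\ge\int_\Gamma\Big(\operatorname{Re}s+\frac{2\kappa_1\kappa_2}{\kappa_1+\kappa_2}\Big)|f|^2.$$

*(b) There are $a_f\ge0$ and a positive measure $\mu_f$ on $[0,\infty)$ such that*
$$\frac{F_f(s)}s=a_f+\int\frac{d\mu_f(t)}{s^2+t^2},\qquad \int\frac{d\mu_f(t)}{1+t^4}\ge c_K\|f\|^2_{H^{1/2}}, \tag{1.2}$$
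*where $c_K>0$ depends only on $K$.*

*(c) Every nonzero $u\in H^1(\Omega)$ with $\Delta u=s^2u$ satisfies $\|\nabla u\|>|s|\,\|u\|$.*

The curvature bound is an equality for constant $f$ on a sphere. By limiting absorption, (a) gives $\operatorname{Re}\int_\Gamma\bar u\,\partial_\nu u\le0$ for radiating Helmholtz solutions at every positive wavenumber.

**Theorem 2.** *Let $d\in\{2,3\}$, let $K$ be any convex body, and let $0\le\gamma\in L^\infty(\Gamma)$.*

*(a) Every eigenvalue of $G$ is real and semisimple.*

*(b) The number $N(r)$ of eigenvalues in $(-r,0)$, with multiplicity, equals the maximal dimension of a subspace of $H^1(\Omega)$ on which the form*
$$q_r(u)=\|\nabla u\|^2+r^2\|u\|^2-r\int_\Gamma\gamma|u|^2$$
*is negative definite.*

*(c) If $\gamma\le1$ almost everywhere, $G$ has no eigenvalues. Otherwise it has infinitely many.*

*(d) If $\Gamma$ is smooth and $\gamma$ is continuous, then*
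$$N(r)=\frac{\omega_{d-1}}{(2\pi)^{d-1}}\,r^{d-1}\int_\Gamma(\gamma^2-1)_+^{(d-1)/2}+o(r^{d-1}),$$
*where $\omega_{d-1}$ is the volume of the unit ball of $\mathbb R^{d-1}$.*

*(e) $V(t)$ is injective for every $t\geq 0$.*

Here $\gamma$ may equal or cross the critical value $1$. The restriction on the dimension cannot be dropped.

**Theorem 3.** *There is $d_0$ with the following property. For every $d\ge d_0$ and $\varepsilon>0$ there are a convex body $K\subset\mathbb R^d$, with real-analytic boundary and positive principal curvatures, and $\gamma\in C^\infty(\Gamma)$ with $0<\gamma<\varepsilon$, such that $G$ has a non-real eigenvalue with negative real part.*

Theorem 3 disproves the conjecture of [P3] in large dimensions, and so contradicts [P4, Theorem 1.1] as stated. We note that in [P4, §4] the operator $\mathrm{Id}+L_a(\lambda)$ is inverted on $H^m$ using an estimate that loses four derivatives. Such an estimate does not justify a Neumann series. For $d=3$ the conclusion of [P4] is correct and is a special case of Theorem 2(c). Our proofs use no results from [P1–P4].

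We do not compute $d_0$, and we do not settle the dimensions $4\le d<d_0$.

## 2. A boundary identity

In this section $d\in\{2,3\}$, $\Gamma$ is smooth and $\operatorname{Re}s>0$. Let $K_0\subset\operatorname{int}K$ be compact, and let $u\in H^1(\mathbb R^d\setminus K_0)$ solve $\Delta u=s^2u$. Then $u$ and its derivatives decay exponentially. By convexity there is $\epsilon>0$ such that all the half-spaces
$$\Pi_x=\{y:(y-x)\cdot\nu(x)\ge-\epsilon\},\qquad x\in\Gamma,$$
have distance at least $\epsilon$ from $K_0$.

Fix $x\in\Gamma$ and a positive orthonormal frame $(e_1,e_2,\nu)$ at $x$, and put $m=e_1+ie_2$. If $d=2$, put $e_2=0$ and $\kappa_2=0$ throughout. Regarding $m$ and $\nu$ as constant vectors, define on $\Pi_x$
$$Iw(y)=\int_0^\infty e^{-st}w(y+t\nu)\,dt,\qquad Z=\partial_mI.$$
These operators commute with derivatives. On solutions of $\Delta w=s^2w$,
$$(s-\partial_\nu)I=1,\qquad \partial_m\partial_{\bar m}=(s+\partial_\nu)(s-\partial_\nu). \tag{2.1}$$
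For $j\ge0$ set
$$u_j(x)=(Z^ju)(x),\qquad n_j(x)=(\partial_\nu Z^ju)(x).$$
Replacing $m$ by $e^{i\theta}m$ multiplies both by $e^{ij\theta}$.

**Proposition 4.** *With the last integrand evaluated in a frame of principal directions,*
$$\begin{aligned}-\operatorname{Re}\int_\Gamma\bar u\,\partial_\nu u={}&\operatorname{Re}s\int_\Gamma\Big(|u|^2+2\sum_{j\ge1}|u_j|^2\Big)\\&+\sum_{j\ge0}\frac{j+1}2\int_\Gamma\Big(\kappa_1|u_j+u_{j+2}|^2+\kappa_2|u_j-u_{j+2}|^2\Big).\end{aligned} \tag{2.2}$$

The summation in the proof is in the spirit of the Fourier-mode energy identities of Guillemin and Kazhdan [GK].

*Proof.* **Step 1: decay in $j$.** Take the Fourier transform parallel to $\partial\Pi_x$. At height $t$ above $\partial\Pi_x$ the transform of $u$ is $e^{-t\rho}\hat g(\xi)$. Here $\rho=\sqrt{s^2+|\xi|^2}$ has positive real part, and $g=u|_{\partial\Pi_x}$ is bounded in $L^1$ uniformly in $x$.

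On such solutions, $Z$ acts as a Fourier multiplier $z(\xi)$ with $|z|=|\xi|/|s+\rho|$. We have $\operatorname{Re}\rho\ge\operatorname{Re}s$ and $\operatorname{Im}\rho\operatorname{Im}s\ge0$. Hence
$$|z|^4=\frac{|\rho-s|^2}{|\rho+s|^2}=1-\frac{4\operatorname{Re}(\rho\bar s)}{|\rho+s|^2}\le1-c\langle\xi\rangle^{-2}.$$
Therefore, uniformly on $\Gamma$,
$$|u_j|+|n_j|\le C\int\langle\xi\rangle\, e^{-\epsilon|\xi|}e^{-cj\langle\xi\rangle^{-2}/4}\,d\xi=O(j^{-\infty}). \tag{2.3}$$

**Step 2: differentiating the frame.** Near a given point of $\Gamma$, choose a tangent frame that is principal at that point and has zero covariant derivative there. We compute at that point.

Let a dot denote the derivative along a real tangent vector $X$, and put $\alpha=m\cdot\dot\nu$. Then
$$\dot m=-\alpha\nu,\qquad \dot\nu=\tfrac12(\bar\alpha m+\alpha\bar m).$$
Rays with direction close to $\nu$ stay in $\Pi_x$. We may thus differentiate under the integral, which gives $\dot I=\partial_{\dot\nu}I^2$. By (2.1), on solutions,
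$$\dot Z=-\alpha\,\partial_\nu I+\frac{\bar\alpha}2Z^2+\frac\alpha2(s+\partial_\nu)I=\frac12(\alpha+\bar\alpha Z^2).$$
Write $\nabla_X$ for the derivative of a function on $\Gamma$, and put $u_{-1}=0$. We obtain
$$\nabla_Xu_j=(\partial_XZ^ju)(x)+\frac j2(\alpha u_{j-1}+\bar\alpha u_{j+1}).$$
Here $\alpha=\kappa_1$ for $X=e_1$, and $\alpha=i\kappa_2$ for $X=e_2$. Also, by (2.1),
$$\partial_mZ^ju=(s-\partial_\nu)Z^{j+1}u,\qquad \partial_{\bar m}Z^{j+1}u=(s+\partial_\nu)Z^ju.$$
With $H=\kappa_1+\kappa_2$ and $B=\kappa_1-\kappa_2$, it follows that
$$\begin{aligned}\nabla_mu_j&=su_{j+1}-n_{j+1}+\tfrac j2\,(Bu_{j-1}+Hu_{j+1}),\\ \nabla_{\bar m}u_{j+1}&=su_j+n_j+\tfrac{j+1}2\,(Hu_j+Bu_{j+2}).\end{aligned}$$

**Step 3: summation.** The tangent field $Y_j=\operatorname{Re}(\bar u_ju_{j+1}\bar m)$ does not depend on the frame, so it is a smooth field on all of $\Gamma$. Its divergence is
$$\begin{aligned}\operatorname{div}_\Gamma Y_j={}&\operatorname{Re}\big(\bar u_j\nabla_{\bar m}u_{j+1}+\bar u_{j+1}\nabla_mu_j\big)\\={}&\operatorname{Re}s\,(|u_j|^2+|u_{j+1}|^2)+\operatorname{Re}(\bar u_jn_j-\bar u_{j+1}n_{j+1})\\&+\tfrac{j+1}2\big(H|u_j|^2+B\operatorname{Re}(\bar u_ju_{j+2})\big)\\&+\tfrac j2\big(H|u_{j+1}|^2+B\operatorname{Re}(\bar u_{j-1}u_{j+1})\big).\end{aligned}$$
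Integrate over $\Gamma$ and sum over $j\ge0$, as (2.3) permits. The left side vanishes. The terms containing $n_j$ telescope to $\operatorname{Re}\int_\Gamma\bar u\,\partial_\nu u$. Shift the index by one in the last line, and use
$$H(|a|^2+|b|^2)+2B\operatorname{Re}(\bar ab)=\kappa_1|a+b|^2+\kappa_2|a-b|^2.$$
This gives (2.2). ∎

## 3. Proof of Theorem 1

**(a)** Choose smooth convex bodies $K_n\to K$ with $K\subset\operatorname{int}K_n$. Green's formula and Proposition 4 give
$$\operatorname{Re}\int_{\mathbb R^d\setminus K_n}\big(|\nabla u|^2+s^2|u|^2\big)\ge\operatorname{Re}s\int_{\partial K_n}|u|^2.$$
The left side tends to $\operatorname{Re}F_f(s)$. The radial functions of $K_n$ about an interior point of $K$ converge uniformly, and their gradients converge boundedly almost everywhere. By continuity of traces, $\int_{\partial K_n}|u|^2\to\int_\Gamma|f|^2$.

For smooth $\Gamma$, take $K_n$ to be parallel bodies and keep the term $j=0$ of the last sum in (2.2). The curvature bound follows from
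$$\tfrac12\big(\kappa_1|a+b|^2+\kappa_2|a-b|^2\big)\ge\frac{2\kappa_1\kappa_2}{\kappa_1+\kappa_2}|a|^2.$$

**(b)** The function $F_f$ is holomorphic in the right half-plane and real on $(0,\infty)$. By (a) it has nonnegative real part. The Herglotz representation of such a function is
$$F_f(s)=a_fs+\int_{[0,\infty)}\frac{s\,d\mu_f(t)}{s^2+t^2},\qquad a_f\ge0,\quad \mu_f\geq0,\quad\int\frac{d\mu_f}{1+t^2}<\infty.$$

To bound $\mu_f$ from below, take $R\ge1$ with $K\subset B_R$. For $r>R$ and $|\omega|=1$,
$$|u(R\omega)|^2\le2|u(r\omega)|^2+2\log r\int_R^r|\nabla u(t\omega)|^2\,t\,dt.$$
For small $s>0$, average this over $r\in(1/s,2/s)$ and integrate in $\omega$. Together with the Poincaré and trace inequalities in $\Omega\cap B_R$, this gives
$$\|f\|^2_{H^{1/2}}\le C\log(1/s)\,F_f(s). \tag{3.1}$$
On the other hand, $F_f(1)\le C\|f\|^2_{H^{1/2}}$. So for a small $s_0>0$ depending only on $K$,
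$$\|f\|^2_{H^{1/2}}\le\frac{F_f(s_0)}{s_0}-F_f(1)=\int\frac{(1-s_0^2)\,d\mu_f}{(s_0^2+t^2)(1+t^2)}\le s_0^{-2}\int\frac{d\mu_f}{1+t^4}.$$

**(c)** For non-real $s$, the imaginary part of (1.2) gives
$$\|\nabla u\|^2-|s|^2\|u\|^2=2|s|^2\operatorname{Re}s\int\frac{d\mu_f(t)}{|s^2+t^2|^2}.$$
This extends to $s>0$ by continuity. If $u\neq0$, then $f\ne0$, and the right side is positive by (b). ∎

## 4. Proof of Theorem 2

**(a)** A solution of (1.1) satisfies
$$\lambda^{-1}\|\nabla u\|^2+\lambda\|u\|^2+\int_\Gamma\gamma|u|^2=0. \tag{4.1}$$
If $\lambda\notin\mathbb R$, the imaginary part gives $\|\nabla u\|=|\lambda|\|u\|$. This contradicts Theorem 1(c) with $s=-\lambda$.

A Jordan chain at a real $\lambda$ gives $v\in H^1(\Omega)$ with $(\Delta-\lambda^2)v=2\lambda u$ and $(\partial_\nu-\lambda\gamma)v=\gamma u$. Green's formula yields $2\lambda\|u\|^2+\int_\Gamma\gamma|u|^2=0$. With (4.1), this again gives $\|\nabla u\|=|\lambda|\|u\|$.

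**(b)** For $s>0$, let $\sigma_1(s)\le\sigma_2(s)\le\cdots$ be the eigenvalues in $L^2(\Gamma)$ of the closed form
$$f\mapsto F_f(s)/s-\int_\Gamma\gamma|f|^2,\qquad f\in H^{1/2}(\Gamma).$$
Each $\sigma_j$ is continuous, and it is positive for small $s$ by (3.1). By (1.2), the form is strictly decreasing in $s$ for each $f\ne0$. The min–max principle, applied to the span of the first $j$ eigenvectors, shows that $\sigma_j$ is strictly decreasing.

The multiplicity of $-s$ as an eigenvalue of $G$ is $\#\{j:\sigma_j(s)=0\}$. Hence $N(r)=\#\{j:\sigma_j(r)<0\}$. This is the negative index of $q_r$, because $F_f(r)$ is the minimum of $\|\nabla u\|^2+r^2\|u\|^2$ over all $u$ with trace $f$.

**(c)** For $f\neq0$, the function $F_f(s)/s$ is strictly decreasing on $(0,\infty)$ and is at least $\|f\|_{L^2}^2$. So it is always greater than $\|f\|_{L^2}^2$. If $\gamma\le1$, all $\sigma_j(s)$ are therefore positive.

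Now suppose $\gamma>1$ on a set of positive measure. Using Lebesgue points, we can find arbitrarily many real $\chi_j\in C_c^\infty(\mathbb R^d)$ with disjoint supports and $\int_\Gamma(\gamma-1)\chi_j^2>0$. By the coarea formula,
$$q_r\big(\chi_je^{-r\operatorname{dist}(\cdot,K)}\big)=r\int_\Gamma(1-\gamma)\chi_j^2+o(r).$$
Hence $N(r)\to\infty$ by (b).

**(d)** We apply Dirichlet–Neumann bracketing to $q_r$. Cut a collar of width $\delta$ into normal cylinders $T\times(0,\delta)$, where $T$ runs over a triangulation of $\Gamma$ of mesh at most $\delta$. The region outside the collar contributes no negative directions.

On each cylinder, $q_r$ lies between positive multiples of the corresponding forms for the product metric, with $\gamma$ replaced by constants $c_T^\pm\ge0$. These can be chosen with $\max_T\sup_T|c_T^\pm-\gamma|\to0$ as $\delta\to0$.

Consider $-\partial_t^2$ on $(0,\delta)$ with $w'(0)=-rcw(0)$ and a Dirichlet or Neumann condition at $\delta$. It has at most one negative eigenvalue, and its lowest eigenvalue is $-r^2(c^2+o(1))$. The index of the product form thus counts the Dirichlet or Neumann eigenvalues of $-\Delta_T$ below $r^2(c^2-1+o(1))$. Apply Weyl's law on each $T$, sum over $T$, and let $\delta\to0$.

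**(e)** We first bound the resolvent at $\lambda=-s$, where $\arg s=\pm\pi/4$ and $|s|\ge1$. Let $(\lambda-G)(u,v)=(f_1,f_2)$, where the right side has norm $1$. Then $\lambda u=v+f_1$, and for all $w\in H^1(\Omega)$,
$$\int_\Omega(\nabla v\cdot\nabla\bar w+s^2v\bar w)-s\int_\Gamma\gamma v\bar w=\int_\Omega(\lambda f_2\bar w-\nabla f_1\cdot\nabla\bar w).$$
Let $v_0$ solve this equation with $\gamma$ replaced by $0$. Since $s^2=\pm i|s|^2$, we have $\|v_0\|_{H^1}\le C|s|$. The trace $g$ of $v-v_0$ satisfies
$$F_g(s)/s-\int_\Gamma\gamma|g|^2=\int_\Gamma\gamma v_0\bar g.$$
By (1.2),
$$\big|\operatorname{Im}(F_g(s)/s)\big|=\int\frac{|s|^2\,d\mu_g}{|s|^4+t^4}\ge c_K|s|^{-2}\|g\|^2_{H^{1/2}}.$$
Thus $\|g\|_{H^{1/2}}\le C|s|^3$. The equation then gives $\|v\|_{H^1}\le C|s|^4$, so $\|(u,v)\|\le C|s|^4$.

We conclude by the Phragmén–Lindelöf argument of [LRT]. Suppose $V(T)f=0$. Then
$$R(\lambda)=\int_0^Te^{-\lambda t}V(t)f\,dt$$
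is entire of exponential type and satisfies $(\lambda-G)R(\lambda)=f$. It is polynomially bounded on the rays $\arg\lambda=0,\pm3\pi/4$. These rays cut the plane into sectors of opening less than $\pi$, so $R$ is a polynomial. Since $R(\lambda)\to0$ as $\lambda\to+\infty$, we get $R=0$ and $f=0$. ∎

## 5. Proof of Theorem 3

We start with the exterior of a convex cone in $\mathbb R^{p+1}$:
$$\Omega_0=\{(q,t)\in\mathbb R^p\times\mathbb R:\ t>-\Phi(q)\},\qquad\Phi(q)=a\sum_{j=1}^p|q_j|,\qquad\Gamma_0=\partial\Omega_0,$$
where $a>0$.

The idea is as follows. Under the free Schrödinger evolution on the line, the mean of $|x|$ can be concave in time on a long interval. For a product of many such states, $\Phi$ concentrates at its mean. The wave then sees a wall accelerating towards it, as it would near a concave boundary.

This gives a quasimode (§5.1), and then an exact eigenfunction for a complex Robin coefficient (§5.2). We make the coefficient purely imaginary by homogenization (§5.4). Finally we pass to a bounded obstacle by rotation (§5.5).

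### 5.1. A quasimode

Both $\operatorname{Ai}(-2)$ and $\operatorname{Ai}'(-2)$ are positive. Fix $E_0$ near $2$ with $\operatorname{Im}E_0>0$, such that $b_0=\operatorname{Ai}'(-E_0)/\operatorname{Ai}(-E_0)$ has positive real part. Fix a Schwartz function $v$ on $\mathbb R$ with $v(z)=\operatorname{Ai}(z-E_0)$ for $z\ge0$. Then
$$v''=(z-E_0)v\quad(z\ge0),\qquad v'(0)=b_0v(0).$$
Integration by parts gives $\operatorname{Im}b_0\,|v(0)|^2=\operatorname{Im}E_0\int_0^\infty|v|^2$. So $b_0$ lies in the open first quadrant.

**Lemma 5.** *For every $\epsilon>0$ there are $p\ge2$, $a>0$, $E\in E_0+\mathbb R$ and a Schwartz function $w$ on $\mathbb R^{p+1}$ such that*
$$\|(\Delta+E)w\|^2_{L^2(\Omega_0)}+\|(\partial_\nu-b_0)w\|^2_{L^2(\Gamma_0)}<\epsilon^2\|w\|^2_{L^2(\Gamma_0)}.$$

*Proof.* **One variable.** For $k,\delta>0$, the function
$$h(x,\tau)=(1+4i\delta\tau)^{-1/2}\exp\Big(\frac{-\delta x^2+ik^2\tau}{1+4i\delta\tau}\Big)\cosh\frac{kx}{1+4i\delta\tau}$$
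solves $ih_\tau+h_{xx}=0$. It is even and Schwartz in $x$, and $M=\int|h|^2dx$ is independent of $\tau$. Put
$$\varphi(\tau)=\frac1{2k^2}\int|x||h|^2dx,\qquad\psi(\tau)=\frac{|h(0,\tau)|^2}{2k^2}.$$
The conservation laws
$$\partial_\tau|h|^2=-2\partial_x\operatorname{Im}(\bar hh_x),\qquad\partial_\tau\operatorname{Im}(\bar hh_x)=\partial_x\big(\operatorname{Re}(\bar hh_{xx})-|h_x|^2\big)$$
give
$$\frac1{2k^2}\int\operatorname{sgn}(x)\,\bar hh_x\,dx=\frac i2\varphi'-\psi,\qquad\varphi''=-\frac2{k^2}\operatorname{Re}(\bar hh_{xx})(0,\tau). \tag{5.1}$$
As $\delta\to0$, $h\to e^{ik^2\tau}\cosh kx$ in $C^\infty_{\rm loc}$. Hence, locally uniformly in $\tau$,
$$\varphi''\to-2,\qquad\psi\to\frac1{2k^2}. \tag{5.2}$$

**Many variables.** Fix $k$, $\delta$ and a real $\chi\in C_c^\infty(\mathbb R)$. Put
$$a=\frac M{2k^2p},\qquad U(q,\tau)=M^{-p/2}\prod_{j=1}^ph(q_j,\tau).$$
Then $(i\partial_\tau+\Delta_q)U=0$ and $\|U\|_{L^2(dq)}=1$. Uniformly for $\tau\in\operatorname{supp}\chi$, as $p\to\infty$,
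$$\|(\Phi-\varphi)U\|^2_{L^2(dq)}+\big\|\nabla\Phi\cdot\nabla_qU-(\tfrac i2\varphi'-\psi)U\big\|^2_{L^2(dq)}=O(1/p). \tag{5.3}$$
To see this, split each of $|x|h$ and $\operatorname{sgn}(x)h_x$ into a multiple of $h$ and a part orthogonal to $h$. The multiples of $h$ produce exactly the subtracted terms, by the definition of $\varphi$ and by (5.1). Each remainder is a sum of $p$ mutually orthogonal functions of norm $O(1/p)$.

**The ansatz.** We multiply $U$ by an accelerating Airy wave, as in [BB]:
$$W=\chi(\tau)e^{i\theta}U(q,\tau)v(z),\qquad z=t+\varphi(\tau),\qquad\theta=-\tfrac12\varphi'z+\tfrac14\int_0^\tau(\varphi')^2.$$
Direct differentiation gives
$$\mathcal F:=(i\partial_\tau+\Delta_{q,t}+E_0)W=e^{i\theta}U\big[i\chi'v+\chi\,(v''+\tfrac12\varphi''zv+E_0v)\big].$$
On $\Gamma_0$ we have $\nu=(\nabla\Phi,1)/J$ and $dS=J\,dq$, where $J=\sqrt{1+pa^2}\to1$. By (5.3),
$$J\partial_\nu W=\chi e^{i\theta}U\,(v'-\psi v)+O_{L^2}(p^{-1/2}).$$
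The boundary value of $z$ is $\varphi-\Phi(q)$. By (5.3), it tends to $0$ in probability for the measure $|U|^2dq$. Put $\mathcal G=(\partial_\nu-b_0)W$. As $p\to\infty$ we obtain
$$\begin{aligned}\|\mathcal F\|^2_{L^2(\Omega_0\times\mathbb R)}&\to\int\!\!\int_0^\infty\big|i\chi'v+\chi(1+\tfrac12\varphi'')zv\big|^2dz\,d\tau,\\ \|\mathcal G\|^2_{L^2(\Gamma_0\times\mathbb R)}&\to|v(0)|^2\int\chi^2\psi^2,\\ \|W\|^2_{L^2(\Gamma_0\times\mathbb R)}&\to|v(0)|^2\int\chi^2.\end{aligned}$$

First choose $\chi$ with $\|\chi'\|_2/\|\chi\|_2$ small, and $k$ large. Next choose $\delta$ small, using (5.2). Finally choose $p$ large. This gives $\|\mathcal F\|^2+\|\mathcal G\|^2<\epsilon^2\|W\|^2$ in the three norms above.

The Fourier transform in $\tau$ turns $i\partial_\tau$ into a real number $\zeta$. By Plancherel's theorem, the same inequality holds for $w=\hat W(\cdot,\zeta)$ at some $\zeta$. Take $E=E_0+\zeta$. ∎

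### 5.2. An exact eigenfunction

Let $b$ be a bounded function on $\Gamma_0$ with bounded support, and let $\operatorname{Im}E>0$. Define $A_b(E):H^1(\Omega_0)\to H^1(\Omega_0)'$ by the symmetric bilinear form
$$\langle A_b(E)u,v\rangle=\int_{\Omega_0}(\nabla u\cdot\nabla v-Euv)+\int_{\Gamma_0}buv.$$
We shall use repeatedly that
$$|X-EY|\ge c\,(X+Y)\qquad(X,Y\ge0), \tag{5.4}$$
with $c>0$ locally uniform in $\operatorname{Im}E>0$. Thus $A_0(E)$ is invertible. The boundary term is compact, so $A_b(E)$ is Fredholm of index zero.

**Lemma 6.** *There are a cone as above, a number $E$ with $\operatorname{Im}E>0$, and such a function $b$, whose nonzero values lie in the open first quadrant, for which $A_b(E)$ is not injective.*

*Proof.* Take $w$ and $E$ from Lemma 5, with $\|w\|_{L^2(\Gamma_0)}=1$ and $\epsilon$ small. By the Lax–Milgram lemma there is $w_1\in H^1(\Omega_0)$ with
$$(\Delta+E)w_1=(\Delta+E)w,\qquad\partial_\nu w_1=-iw_1.$$
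The imaginary part of Green's formula gives
$$\operatorname{Im}E_0\,\|w_1\|^2_{L^2(\Omega_0)}+\|w_1\|^2_{L^2(\Gamma_0)}\le\epsilon\|w_1\|_{L^2(\Omega_0)}.$$
Hence $\|w_1\|_{L^2(\Gamma_0)}\le C\epsilon$. In this proof the constants depend only on $E_0$, and not on the cone or its dimension.

Let $S$ be the Neumann-to-Dirichlet operator on $L^2(\Gamma_0)$. It sends $-\partial_\nu u$ to $u|_{\Gamma_0}$ for $H^1$ solutions of $(\Delta+E)u=0$. For $g=-\partial_\nu(w-w_1)$ we have
$$g=-b_0w+O(\epsilon),\qquad Sg=w+O(\epsilon)\qquad\text{in }L^2(\Gamma_0).$$
Put $c_0=1/b_0$ and $r_0=\min(\operatorname{Re}c_0,-\operatorname{Im}c_0)>0$. For small $\epsilon$ we get $\|(S+c_0)g\|<r_0\|g\|$. **We now fix $\epsilon$, and with it $p$ and $a$.**

The operator $S$ is bounded. So for a sufficiently large bounded set $\Sigma\subset\Gamma_0$, the operator $T=1_\Sigma S1_\Sigma+c_0$ on $L^2(\Sigma)$ satisfies
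$$\sigma:=\inf_{\|g\|=1}\|Tg\|<r_0.$$
Since $T^*T-|c_0|^2$ is compact and $\sigma<|c_0|$, the number $\sigma^2$ is an eigenvalue of $T^*T$. Let $g_0$ be an eigenvector.

We use Takagi's classical argument for complex symmetric operators. By symmetry of the form, the antilinear map $Lg=\overline{Tg}$ satisfies $L^2=T^*T$. Put $g=Lg_0+\sigma g_0$ if this is nonzero, and $g=ig_0$ otherwise. In both cases $g\neq0$ and $Lg=\sigma g$, that is, $Tg=\sigma\bar g$.

Define $c=c_0-\sigma\bar g/g$ on $\Sigma$, with $c=c_0$ where $g=0$. Since $\sigma<r_0$, the values of $c$ lie in a compact subset of the open fourth quadrant. Extending $g$ by zero, we have $Sg=-cg$ on $\Sigma$. The solution with $-\partial_\nu u=g$ therefore satisfies $\partial_\nu u=bu$, where $b=1/c$ on $\Sigma$ and $b=0$ elsewhere. ∎

The operator $A_b(i-t)$ is invertible for large $t>0$. By the analytic Fredholm theorem, there is a closed disc $D\subset\{\operatorname{Im}E>0\}$ for which the family $A_b$ has the following property:

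> **(Z)** The family is injective at every point of $\partial D$, and is not injective at some point of $D$.

We fix $D$ and preserve (Z) through several approximations.

### 5.3. Persistence of (Z)

From now on $b$ may also depend holomorphically on $E$.

**Lemma 7.** *Suppose $A_b$ has property (Z). Let $X_n$ be Hilbert spaces, and let $P_n:X_n\to H^1(\Omega_0)$ be uniformly bounded linear maps. Let $A_n(E):X_n\to X_n'$ be Fredholm of index zero and holomorphic near $D$.*

*Assume that the following holds along every subsequence. If $f\in C_c^\infty(\Omega_0)$, $E_n\to E$ in $D$, $\|u_n\|$ is bounded, $P_nu_n\rightharpoonup u$, and $\|A_n(E_n)u_n-P_n^tf\|\to0$, then:*

*(i) $A_b(E)u=f$;*

*(ii) if $f=0$ and $u=0$, then $\|u_n\|\to0$.*

*Then $A_n$ has property (Z) for all large $n$.*

*Proof.* There is $c>0$ such that $\|A_n(E)u\|\ge c\|u\|$ for $E\in\partial D$ and large $n$. Otherwise there are unit vectors $u_n$ with $A_n(E_n)u_n\to0$ and $E_n\to E\in\partial D$. By (i), any weak limit of $P_nu_n$ is zero, which contradicts (ii).

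Suppose $A_n$ were invertible on all of $D$ for infinitely many $n$. The maximum principle would give $\|A_n^{-1}\|\le1/c$ on $D$. Choose $E_*\in D$ and $u_*\ne0$ with $A_b(E_*)u_*=0$. For any $f\in C_c^\infty(\Omega_0)$, apply (i) to a subsequence of $u_n=A_n(E_*)^{-1}P_n^tf$. This gives a solution of $A_b(E_*)u=f$. By symmetry of the form, $\int fu_*=0$. Since $f$ is arbitrary, $u_*=0$, a contradiction. ∎

**Remark 8.** Let $b_n$ be uniformly bounded for $E\in D$ and supported in a fixed bounded set. Suppose $b_n(\cdot,E_n)\to b(\cdot,E)$ almost everywhere whenever $E_n\to E$ in $D$. Then Lemma 7 applies to $A_n=A_{b_n}$ with $P_n=\mathrm{Id}$. This follows from local compactness of the trace and (5.4).

### 5.4. Making the coefficient purely imaginary

**Lemma 9.** *There is $0\le\beta\in C_c^\infty(\mathbb R^p)$ such that $A_{i\beta(q)}$ has property (Z).*

The real part of $b$ will arise as a capacity term of the kind found by Cioranescu and Murat [CM].

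*Proof.* By Remark 8 we may assume $b=\sum_Qb_Q1_Q$. Here the $Q$ are finitely many disjoint closed cubes in the interiors of the flat faces of $\Gamma_0$, and each $b_Q$ lies in the open first quadrant. Write
$$\frac1{b_Q}=\rho+\frac1{i\beta_Q},\qquad\rho=\rho_Q>0,\quad\beta_Q>0.$$

**Thin strips.** Write $Q=[0,L]\times Q'$, with coordinates $(x_1,x')$. Divide $[0,L]$ into $n$ intervals of length $\ell=L/n$, and put
$$\delta_n=\tfrac\ell2\,e^{-\pi\rho/\ell}.$$
Let $\beta_n=\beta_Q\ell/(2\delta_n)$ where $x_1$ is within $\delta_n$ of the midpoint of an interval. Let $\beta_n=0$ on the rest of $Q$ and outside the cubes. Thus $\beta_n$ has mean $\beta_Q$ on each interval. We check the hypotheses of Lemma 7 for $A_n=A_{i\beta_n}$ and $P_n=\mathrm{Id}$.

For fixed $x'$, work in the half-plane spanned by the $x_1$-axis and $\nu$. Let $r$ be the distance to the midpoint of an interval. Let $M_n^-u$ and $M_n^+u$ be the means of $u$ over the half-circles $r=\delta_n$ and $r=\ell/2$. We regard these means as functions on $Q$ that are constant in $x_1$ on each interval.

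The scale-invariant trace–Poincaré inequality on a half-disc gives
$$\int_Q|u-M_n^+u|^2+\int_Q\beta_n|u-M_n^-u|^2\le C\ell\,\|\nabla u\|^2. \tag{5.5}$$
The Cauchy–Schwarz inequality on the half-annuli gives
$$\|M_n^-u-M_n^+u\|^2_{L^2(Q)}\le\rho\|\nabla u\|^2.$$

**Condition (i).** Let $u_n\rightharpoonup u$ be as in Lemma 7. Then $M_n^+u_n\to u$ in $L^2(Q)$. Along a subsequence, $M_n^-u_n\rightharpoonup g$ in $L^2(Q)$. By (5.5), for smooth $v$,
$$\int_Q\beta_nu_nv\to\beta_Q\int_Qgv. \tag{5.6}$$

To identify $g$, define $w_n=1$ for $r\le\delta_n$, $w_n=0$ outside the half-discs $r<\ell/2$, and
$$w_n=\frac{\ell}{\pi\rho}\log\frac\ell{2r}\qquad\text{for }\delta_n<r<\ell/2.$$
Then $\int|\nabla w_n|^2=|Q|/\rho$ and $w_n\to0$ in $L^2$. On each half-disc,
$$\int\nabla w_n\cdot\nabla u=\frac\ell\rho\,(M_n^-u-M_n^+u).$$
Take $\chi\in C_c^\infty(\operatorname{int}Q)$, extend it constantly along $\nu$, and test the equation for $u_n$ against $\chi w_n$. These test functions are bounded in $H^1$, and $\chi$ varies by $O(\ell)$ on each half-disc. In the limit we get
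$$\frac1\rho\int_Q(g-u)\chi+i\beta_Q\int_Qg\chi=0.$$
Thus $g=u/(1+i\rho\beta_Q)$, and so $i\beta_Qg=b_Qu$. With (5.6), this proves (i).

**Condition (ii).** If $f=0$ and $u=0$, then $u_n\to0$ in $L^2$ on bounded sets. Choose $\chi\in C_c^\infty(\mathbb R^{p+1};[0,1])$ equal to $1$ near all the cubes.

Test against $\chi\bar u_n$ and take real parts. The boundary term is purely imaginary, so $\int\chi|\nabla u_n|^2\to0$. Testing against $(1-\chi)\bar u_n$ gives
$$\int(1-\chi)\big(|\nabla u_n|^2-E_n|u_n|^2\big)\to0.$$
By (5.4), these two facts imply $u_n\to0$ in $H^1$.

So $A_{i\beta_n}$ has property (Z) for some $n$. Mollify $\beta_n$ as a function of $q$ and apply Remark 8. ∎

For $\eta>0$ and $\operatorname{Im}E>0$, put
$$\lambda(E)=i\sqrt{\eta^2+E},\qquad b_*(q,E)=\lambda(E)\,\beta(q)/\eta,$$
using the principal square root. Then
$$\operatorname{Re}\lambda(E)<0<\operatorname{Im}\lambda(E). \tag{5.7}$$
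As $\eta\to\infty$, $b_*\to i\beta$ uniformly for $E\in D$. Given $\varepsilon$ as in Theorem 3, use Remark 8 to fix $\eta$ such that $A_{b_*}$ has property (Z) and $\beta/\eta<\varepsilon/2$.

### 5.5. A bounded strictly convex obstacle

Put $d_0=p+2$; this does not depend on $\varepsilon$. Let $d=p+m$ with $m\ge2$, and write the points of $\mathbb R^d$ as $(q,y)$. For large integers $n$, set
$$R=\frac{\sqrt{n(n+m-2)}}\eta,\qquad\Phi_n(q)=a\sum_{j=1}^p\sqrt{q_j^2+R^{-2}},$$
$$K_n=\Big\{(q,y):\frac{|y|^2}{2R}+\Phi_n(q)\le\frac R2\Big\},\qquad\gamma_n=\frac{\beta(q)}\eta+\frac1n.$$
The defining function of $K_n$ is proper and real-analytic, with positive definite Hessian. So $K_n$ is a convex body whose boundary $\Gamma_n$ is analytic and has positive principal curvatures. Also, $\gamma_n$ is smooth and $0<\gamma_n<\varepsilon$ for large $n$. Write $\Omega_n=\mathbb R^d\setminus K_n$.

Let $Y_n$ be a real spherical harmonic of degree $n$ on $S^{m-1}$, normalized by $\int Y_n^2=R^{1-m}$. Let $X_n$ be the closed subspace of $H^1(\Omega_n)$ consisting of the functions
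$$u=\tilde u(q,r)\,Y_n(y/r),\qquad r=|y|.$$
On $X_n$ define
$$\langle A_n(E)u,v\rangle=\int_{\Omega_n}\big(\nabla u\cdot\nabla v+\lambda(E)^2uv\big)+\lambda(E)\int_{\Gamma_n}\gamma_nuv. \tag{5.8}$$
This is a holomorphic Fredholm family of index zero. Since $\lambda(E)^2=-\eta^2-E$ and $n(n+m-2)=\eta^2R^2$, its volume term equals
$$\int\Big[\nabla_{q,r}\tilde u\cdot\nabla_{q,r}\tilde v+\Big(\eta^2\frac{R^2}{r^2}-\eta^2-E\Big)\tilde u\tilde v\Big]\Big(\frac rR\Big)^{m-1}dq\,dr. \tag{5.9}$$

The summand $1/n$ in $\gamma_n$ contributes an operator of norm $O(1/n)$. Indeed, $\Delta\operatorname{dist}(\cdot,K_n)\ge0$ by convexity. The divergence theorem applied to $|u|^2\nabla\operatorname{dist}(\cdot,K_n)$ then gives $\int_{\Gamma_n}|u|^2\le2\|u\|\|\nabla u\|$.

Replace $r$ by the coordinate
$$t=\frac{r^2-R^2}{2R}+\Phi_n(q)-\Phi(q).$$
The condition defining $\Omega_n$ becomes $t>-\Phi(q)$. We have $0\le\Phi_n-\Phi\le ap/R$, and $\nabla(\Phi_n-\Phi)\to0$ boundedly almost everywhere. For large $n$, on $|t|<R/4$ we have $1/2<r/R<2$, and the change of variables is uniformly bi-Lipschitz.

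Fix $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$. Let $P_nu$ be $\chi(t/R)\tilde u$, written in the variables $(q,t)$. The maps $P_n:X_n\to H^1(\Omega_0)$ are uniformly bounded. We check the hypotheses of Lemma 7 with limit $A_{b_*}$.

**Condition (i).** On bounded sets of $(q,t)$, we have $r/R\to1$ uniformly. The Jacobian matrix of the change of variables tends to the identity boundedly almost everywhere. After integration over $S^{m-1}$, the boundary measure is
$$(r/R)^{m-1}\sqrt{1+(R/r)^2|\nabla\Phi_n|^2}\;dq,$$
whose density tends to $\sqrt{1+pa^2}$ in the same sense. By (5.9), all coefficients of (5.8) thus converge, locally boundedly and almost everywhere, to those of $A_{b_*}$.

For $v\in C_c^\infty(\mathbb R^{p+1})$, the functions $v(q,t)Y_n$ are bounded in $X_n$, and $P_n$ maps them to $v|_{\Omega_0}$ for large $n$. Testing against them and passing to the limit proves (i).

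**Condition (ii).** Suppose $f=0$ and $P_nu_n\rightharpoonup0$. The function $\beta$ has compact support, so local compactness of the trace gives $\int_{\Gamma_n}\gamma_n|u_n|^2\to0$. Testing against $\bar u_n$ gives
$$\|\nabla u_n\|^2-(\eta^2+E_n)\|u_n\|^2\to0.$$
By (5.4), $\|u_n\|_{H^1(\Omega_n)}\to0$.

**Conclusion.** By Lemma 7, for large $n$ there are $E\in D$ and $0\neq u\in X_n$ such that (5.8) vanishes for all $v\in X_n$.

Both $K_n$ and $\gamma_n$ are invariant under rotations of $y$. Hence, for any $v\in H^1(\Omega_n)$, the right side of (5.8) is unchanged when $v$ is replaced by its $Y_n$-component. It therefore vanishes for all $v\in H^1(\Omega_n)$.

So $u$ solves (1.1) outside $K_n$, with $\gamma=\gamma_n$ and $\lambda=\lambda(E)$. By (5.7), this eigenvalue is non-real and has negative real part. Theorem 3 is proved. ∎

By (4.1), this eigenfunction satisfies $\|\nabla u\|=|\lambda|\|u\|$. Thus Theorem 1(c) also fails for $d\ge d_0$.

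## References

[BB] M. V. Berry and N. L. Balazs, *Nonspreading wave packets*, Amer. J. Phys. 47 (1979).

[CM] D. Cioranescu and F. Murat, *A strange term coming from nowhere*, in: Topics in the Mathematical Modelling of Composite Materials, Birkhäuser, 1997.

[CPR] F. Colombini, V. Petkov and J. Rauch, *Spectral problems for non-elliptic symmetric systems with dissipative boundary conditions*, J. Funct. Anal. 267 (2014).

[GK] V. Guillemin and D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology 19 (1980).

[GS] B. Gräßle and S. A. Sauter, *Dirichlet-to-Neumann operator for the Helmholtz problem with general wavenumbers on the n-sphere*, arXiv:2503.18837.

[LP] P. D. Lax and R. S. Phillips, *Scattering theory for dissipative hyperbolic systems*, J. Funct. Anal. 14 (1973).

[LRT] I. Lasiecka, M. Renardy and R. Triggiani, *Backward uniqueness for thermoelastic plates with rotational forces*, Semigroup Forum 62 (2001).

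[M1] A. Majda, *Disappearing solutions for the dissipative wave equation*, Indiana Univ. Math. J. 24 (1975).

[M2] A. Majda, *The location of the spectrum for the dissipative acoustic operator*, Indiana Univ. Math. J. 25 (1976).

[N] J.-C. Nédélec, *Acoustic and Electromagnetic Equations*, Springer, 2001.

[P1] V. Petkov, *Location of eigenvalues for the wave equation with dissipative boundary conditions*, arXiv:1504.06408.

[P2] V. Petkov, *Weyl formula for the eigenvalues of the dissipative acoustic operator*, arXiv:2104.02341.

[P3] V. Petkov, *Eigenvalues and resonances of dissipative acoustic operator for strictly convex obstacles*, arXiv:2310.01192.

[P4] V. Petkov, *Absence of eigenvalues of dissipative operator for strictly convex obstacles*, arXiv:2606.21958.
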